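\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\cc}{\mathsf c}
\newcommand{\ee}{\mathsf e}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\rem}{rem}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{Wasserstein Projection Tests: Expansions and Bartlett-Type Corrections of Every Order, with Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

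\begin{document}
\maketitle

\begin{abstract}
The Wasserstein projection (WP) statistic is the least transport cost at which a sample can be made to satisfy a restriction $\EE h(X)=0$. Lin, Blanchet, Glynn and Nguyen proved that the WP test has size error $\widetilde O(n^{-1})$, and $\widetilde O(n^{-3/2})$ after a Bartlett-type correction when $h$ is scalar. We obtain expansions of every order. If $h$ has H\"older smoothness $s-1$ and an envelope in $L^s$, where $s>2$ is real, the law of the statistic has an expansion with remainder $O(n^{-(s-2)/2})$, under the null and under local alternatives. Nondegeneracy of the absolutely continuous part of the data replaces Cram\'er's condition. Corrections with estimated coefficients reach the same accuracy for any number of restrictions; a single correction gives $O(n^{-2})$ when $s=6$. We also show that smoothness of the density can replace smoothness of $h$. If these are $b>0$ and $a\ge2$ respectively, the null law has an expansion with remainder $n^{-(a+b-1)/2+o(1)}$. For Gaussian data, a Lipschitz Jacobian therefore suffices for all orders. Both exponents are optimal.
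\end{abstract}

\section{Introduction}

One way to test a moment restriction $\EE h(X)=0$ is to ask how far the observations must be moved before it holds. For the empirical law $\QQ_n$ and the quadratic transport cost $\mathbb W_c$, the answer is the Wasserstein projection (WP) statistic
\[
R_n=\inf\{\mathbb W_c(\QQ_n,\QQ):\ \EE_{\QQ}h=0\}.
\]
Blanchet, Kang and Murthy \cite{BKM} introduced it as a transport analogue of empirical likelihood and found the limit law of $nR_n$. Its quantiles give tests, confidence regions, and radii for distributionally robust optimization.

The higher-order theory is due to Lin, Blanchet, Glynn and Nguyen \cite{LBGN}. For $h\in C^3$ they prove that the limit law and the plug-in test are accurate to $\widetilde O(n^{-1})$, where the tilde hides powers of $\log n$. They assume eighth moments, a further product moment, a density, and a joint Cram\'er condition. For scalar $h\in C^4$ with exponential moments, their Bartlett-type corrections with known coefficients reach $\widetilde O(n^{-3/2})$. By comparison, corrected empirical likelihood has error $O(n^{-2})$ in any fixed dimension \cite{DHR}. Related expansions concern divergence-based robust optimization \cite{HL} and the deterministic dependence of a Wasserstein robust value on its radius \cite{Sau}.

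This leaves open how accurately the WP statistic can be calibrated, and how much regularity each order requires. We prove the following.
\begin{enumerate}[label=(\arabic*)]
\item The statistic and its distribution have expansions of every order (Theorems~\ref{t:stoch} and~\ref{t:edge}). For $h\in C^3$, four moments give a size error $O(n^{-1})$ and identify the $n^{-1}$ terms of size and local power.
\item Bartlett-type corrections of every order are valid for vector restrictions, with estimated coefficients (Theorem~\ref{t:bart}).
\item Beyond a Lipschitz Jacobian, derivatives of $h$ and of the density count equally in the expansion of the null law (Theorem~\ref{t:trade}).
\item The exponents in these remainders cannot be improved (Theorem~\ref{t:sharp}).
\end{enumerate}

The proofs build on several known ideas. The standard theory for smooth functions of means is in \cite{BG}. That higher-order terms of a statistic need fewer moments goes back to Chibisov \cite{Chi} and Hall \cite{H87}. Partial Cram\'er conditions are studied in \cite{BR,WHB}, and smooth test functions need no such condition \cite{GH}. We use a Cram\'er bound on a cone of frequencies, in the manner of the wave front criterion for multiplying distributions \cite[Section~8.2]{Hor}. Iterated empirical corrections are due to Hall \cite{H83} and Withers \cite{Wit}, and the parity gain to $n^{-2}$ appears in \cite{BH}. The proof of (3) starts from the change of variables behind the exact density of an M-estimator \cite{Sko,AFR}.

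Section~\ref{s:frame} sets up the problem, Section~\ref{s:main} states the results, and Section~\ref{s:disc} describes their limits. All proofs are in the Supplementary Material.

\section{Testing framework and assumptions}\label{s:frame}

Let $X_1,\dots,X_n$ be i.i.d.\ in $\RR^p$ and let $h:\RR^p\to\RR^d$. The ground cost is $(x-y)^\top\Sigma^{-1}(x-y)$ with $\Sigma\succ0$. After the substitution $x\mapsto\Sigma^{-1/2}x$ we may take $\Sigma=I$. Put $\eps=n^{-1/2}$, $v=Dh\,Dh^\top$, and
\[
H_n=\eps\sum_ih(X_i),\qquad \mc W_n=\frac1n\sum_ih(X_i)h(X_i)^\top,\qquad \mc V_n=\frac1n\sum_iv(X_i).
\]
Write $W=\EE\mc W_n$ and $V=\EE\mc V_n$.

\subsection{First-order benchmark}
Under the null, $nR_n$ converges in law to $H^\top V^{-1}H$ with $H\sim\mc N(0,W)$ \cite{BKM}. Let $z_{1-\varrho}(W,V)$ be the $(1-\varrho)$-quantile of this law, for a fixed $\varrho\in(0,1)$. By the implicit function theorem it is smooth in $W,V\succ0$. The plug-in test rejects when $nR_n>\hat z:=z_{1-\varrho}(\mc W_n,\mc V_n)$. Critical values may be chosen arbitrarily where their formulas are undefined.

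\subsection{Assumptions}
Fix a real $s>2$ and let $r=\lfloor s\rfloor$. The symbol $O_*$ means $O$ in general, and $o$ when $s$ is an integer.

\begin{assumption}[Smoothness and growth]\label{a:h}
The function $h$ is $C^{r-1}$ and $|h(x)|\le C(1+|x|^2)$. If $s>r$, then $D^{r-1}h$ is locally H\"older with exponent $s-r$.
\end{assumption}

Let $h_x(\Delta)=\sum_{k<r}D^kh(x)[\Delta^k]/k!$ be the Taylor polynomial at $x$. The envelope
\[
\Gamma(x)=1+\sum_{k=0}^{r-1}|D^kh(x)|+\sup_{0<|\Delta|\le1}\frac{|h(x+\Delta)-h_x(\Delta)|}{|\Delta|^{s-1}}+\sup_{|\Delta|\ge1}\frac{|h(x+\Delta)|}{|\Delta|^2}
\]
is then locally bounded.

\begin{assumption}[Moments and local alternatives]\label{a:mom}
The observations have law $\PP_n$, where $\PP_n\to\PP^\star$ in total variation, $\Gamma^s$ is uniformly integrable under $(\PP_n)$, and $\mu_n=\sqrt n\,\EE h(X)$ is bounded.
\end{assumption}

Probabilities $\PP$ and expectations $\EE$ refer to $\PP_n$. The \emph{null case} is $\PP_n=\PP^\star$. There the assumption says that $\EE h(X)=0$ and $\EE\Gamma(X)^s<\infty$.

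\begin{assumption}[Nondegeneracy]\label{a:nd}
The density $f$ of the absolutely continuous part of $\PP^\star$ satisfies $\int v(x)f(x)\,dx\succ0$.
\end{assumption}

When $\PP^\star$ has a density, this is the condition $V\succ0$ that the limit law already needs. The joint Cram\'er condition of \cite{LBGN} may fail. For example, $v(X)$ is a lattice variable if $X$ lives on two intervals where $h$ has slopes $1$ and $2$.

The hypotheses of \cite[Theorems~3.2, 3.4 and~3.5]{LBGN} imply ours with $s=4$. Indeed, in their notation $\Gamma\le C(1+|h|+|Dh|+\kappa_1+\kappa_2)$, and they assume eight moments of this function. The hypotheses of their Bartlett-type corrections imply ours with $s=5$.

\section{Main results}\label{s:main}

\subsection{Asymptotic expansions of every order}
For $\zeta\in\RR^d$ and $2\le j\le r$, define
\begin{equation}\label{e:rec}
\varphi_1(\zeta,x)=\zeta\cdot h(x),\qquad
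\varphi_j=\frac1{4(j-1)}\sum_{k=1}^{j-1}\nabla_x\varphi_k\cdot\nabla_x\varphi_{j-k}.
\end{equation}
Thus $\varphi_j$ is homogeneous of degree $j$ in $\zeta$, and $\varphi_2=\zeta^\top v\zeta/4$. Let $g_j(x)$ be the vector of all monomials of degree at most $j$, including $1$, in the entries of $h,Dh,\dots,D^{j-1}h$. Then $|g_j|\le C\Gamma^j$. Set
\[
m_j=\EE g_j(X),\quad \hat m_j=\frac1n\sum_ig_j(X_i),\quad
Z_n=(\hat m_2,\eps\hat m_3,\dots,\eps^{r-2}\hat m_r),\quad y^0=(m_2,0,\dots,0).
\]
Each $\varphi_j$ is linear in $g_j(x)$. For $y=(y_2,\dots,y_r)$, let $q_y(u)$ be the polynomial obtained from $\sum_{j=2}^r\varphi_j(u,x)$ by replacing $g_j(x)$ with $y_j$ in the $j$th term. In particular $q_{y^0}(u)=u^\top Vu/4$. For bounded $w$ and $y$ near $y^0$, let $\mc T(w,y)$ be the value of $-w\cdot u-q_y(u)$ at its critical point near $u=-2V^{-1}w$. This function is smooth, and $\mc T(w,y^0)=w^\top V^{-1}w$.

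\begin{theorem}[Stochastic expansion]\label{t:stoch}
Let $T_{k,n}$ be the coefficient of $\delta^k$ in the Taylor expansion of $\mc T(H_n,(\hat m_2,\delta\hat m_3,\dots,\delta^{r-2}\hat m_r))$ at $\delta=0$. Under Assumptions~\ref{a:h}--\ref{a:nd},
\[
nR_n=\sum_{k=0}^{r-2}n^{-k/2}T_{k,n}+O_p(n^{-(s-2)/2}),
\]
with $o_p$ in place of $O_p$ when $s$ is an integer.
\end{theorem}

Here $T_{0,n}=H_n^\top\mc V_n^{-1}H_n$, and $T_{1,n},T_{2,n}$ are the cubic and quartic terms found in \cite{LBGN}. That paper passes to distributions through a tail bound on the remainder. We need only the mean of a majorant, which is one reason why fewer moments suffice.

To treat fixed and estimated critical values together, call $\cc(y)$ a \emph{threshold function} if it is smooth and positive near $y^\infty=\lim_ny^0$. Call it \emph{even} if it is invariant under $y_j\mapsto(-1)^jy_j$. Examples are $\cc=1$ and the function $\cc_0$ of $y_2$ for which $\cc_0(Z_n)=\hat z$. For $z>0$ let
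\[
G_z(\mu,y)=\Pr\{\mc N(\mu,W)\in\mc A_z(y)\},\qquad \mc A_z(y)=\{w:\mc T(w,y)\le z\cc(y)\}.
\]
Here $w$ ranges over a large ball and $y$ is near $y^0$, so $\mc A_z(y)$ is a smooth perturbation of an ellipsoid. Define polynomials $p_k,A_k,\Pi_k$ in $(t,\vartheta)$ by the formal identities
\begin{gather}
\exp\Big\{\eps\,t\cdot h+\sum_{j=2}^r\eps^j\vartheta_j\cdot g_j\Big\}=\sum_{k\ge0}\eps^kp_k,\qquad
A_0=t\cdot\mu_n+\EE p_2,\quad A_k=\EE p_{k+2},\label{e:A}\\
\exp\Big\{\eps^{-2}\log\Big(1+\eps^2\sum_{k=0}^{r-2}\eps^kA_k\Big)-A_0\Big\}=\sum_{k\ge0}\eps^k\Pi_k .\label{e:Pi}
\end{gather}
Thus $\Pi_0=1$, $\Pi_1=A_1$ and $\Pi_2=A_2+(A_1^2-A_0^2)/2$. The Edgeworth coefficients are
\[
\Psi_k(z;\cc)=\Pi_k(\partial_\mu,\partial_y)\,G_z(\mu,y)\big|_{\mu=\mu_n,\ y=y^0}.
\]
In the null case they do not depend on $n$.

\begin{theorem}[Edgeworth expansion]\label{t:edge}
Under Assumptions~\ref{a:h}--\ref{a:nd}, for every threshold function $\cc$,
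\begin{equation}\label{e:edge}
\sup_{z>0}\Big|\PP\big(nR_n\le z\cc(Z_n)\big)-\sum_{k=0}^{r-2}n^{-k/2}\Psi_k(z;\cc)\Big|=O_*(n^{-(s-2)/2}).
\end{equation}
If $\mu_n=0$ and $\cc$ is even, then $\Psi_k=0$ for all odd $k$.
\end{theorem}

\subsection{Implications for confidence level and local power}
Taking $\cc=1$ and $\cc=\cc_0$ sharpens \cite[Theorems~3.2, 3.4 and~3.5]{LBGN}.

\begin{corollary}[Accuracy under four moments]
Let Assumptions~\ref{a:h}--\ref{a:nd} hold with $s=4$. The rejection probability of the plug-in test is
$1-\sum_{k=0}^2n^{-k/2}\Psi_k(1;\cc_0)+o(n^{-1})$. In the null case, uniformly in $z>0$,
\begin{align*}
\PP(nR_n\le z)&=\Psi_0(z;1)+n^{-1}\Psi_2(z;1)+o(n^{-1}),\\
\PP(nR_n\le\hat z)&=1-\varrho+n^{-1}\Psi_2(1;\cc_0)+o(n^{-1}).
\end{align*}
\end{corollary}

The order $n^{-1}$ is attained. For $h(x)=x$ and standard normal data, the formula gives $\Psi_2(1;\cc_0)=\frac12(x^3-3x)\phi(x)$, where $\phi$ is the normal density and $x$ its $(1-\varrho/2)$-quantile.

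\subsection{Bartlett-type corrections of every order}
With $\mu_n=0$, the coefficient $\Psi_{2k}(1;\cc)$ is an explicit function of $m_2,\dots,m_{2k+2}$. Write $\widehat\Psi_{2k}(\cc)$ for its value at $\hat m_2,\dots,\hat m_{2k+2}$. Let $\psi(m_2)>0$ be the density of $H^\top V^{-1}H$ at its $(1-\varrho)$-quantile.

\begin{theorem}[Corrections with estimated coefficients]\label{t:bart}
There are even threshold functions $\cc_1,\cc_2,\dots$, not depending on $n$ or on the law of the data, such that
\begin{equation}\label{e:bart}
\cc_k(Z_n)=\cc_{k-1}(Z_n)-n^{-k}\,\widehat\Psi_{2k}(\cc_{k-1})/\psi(\hat m_2).
\end{equation}
Let Assumptions~\ref{a:h}--\ref{a:nd} hold with $s\ge2k+2$. In the null case,
\[
\PP\big(nR_n\le\cc_k(Z_n)\big)=1-\varrho+O(n^{-k-1})+O_*(n^{-(s-2)/2}).
\]
Under local alternatives, the correction changes the power by $O(n^{-1})$.
\end{theorem}

For every $d$, one correction therefore gives error $o(n^{-1})$ when $s=4$, $o(n^{-3/2})$ when $s=5$, and $O(n^{-2})$ when $s=6$. The choice $k=\lfloor s/2\rfloor-1$ gives $O_*(n^{-(s-2)/2})$. The order-$n^{-1/2}$ power comparisons of \cite{LBGN} are unaffected.

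\subsection{Smooth densities and rough moment functions}
The results above ask for no smoothness of the density. When it is smooth, fewer derivatives of $h$ are needed.

Let $\mc C^0=L^\infty$. For $\kappa>0$, let $\mc C^\kappa$ consist of the functions with bounded derivatives of orders $0,\dots,\lceil\kappa\rceil-1$, the last being H\"older with exponent $\kappa+1-\lceil\kappa\rceil$. Let $f=\sum_{l\ge0}f_l$ be the Littlewood--Paley decomposition. We say that $f$ has \emph{smoothness $b$} if
\begin{equation}\label{e:besov}
\int(1+|x|)^N|f_l(x)|\,dx\le C_N2^{-lb}\qquad\text{for all }l,N\ge0.
\end{equation}
This is the Besov class $B^b_{1,\infty}$ with polynomial weights, and it implies that all moments are finite. Gaussian densities have every smoothness. Compactly supported densities of bounded variation have smoothness $1$, and the density proportional to $(1-x^2)^{b-1}$ on $(-1,1)$ has smoothness $b$.

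\begin{theorem}[Sharing smoothness]\label{t:trade}
Let $a\ge2$ and $b>0$. Suppose that $Dh$ is Lipschitz with $D^2h\in\mc C^{a-2}$, that $X$ has a fixed density of smoothness $b$, and that $\EE h(X)=0$ and $V\succ0$. Fix $z_0>0$. There are bounded smooth functions $\Upsilon_k$ on $[z_0,\infty)$ such that, for every $\eta>0$,
\[
\sup_{z\ge z_0}\Big|\PP(nR_n\le z)-\Pr(H^\top V^{-1}H\le z)-\sum_{1\le k<(a+b-1)/2}n^{-k}\Upsilon_k(z)\Big|=O(n^{-(a+b-1)/2+\eta}).
\]
\end{theorem}

In particular the limit law is accurate to $O(n^{-1})$ whenever $a+b>3$. For Gaussian data and $h\in C^{1,1}$, such as a centered Huber loss, the expansion holds to all orders. The recursion \eqref{e:rec}, in contrast, already calls for $D^3h$ at the $n^{-1}$ term of the statistic.

\subsection{Optimality}
\begin{theorem}[Lower bounds]\label{t:sharp}
Let $p=d=1$ and $\eta>0$. In each of the following null cases, the bound holds for all large $n$.
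\begin{enumerate}[label=(\roman*)]
\item For every $s>2$ there is an example with bounded data satisfying Assumptions~\ref{a:h}--\ref{a:nd} in which, for every $\cc$ and every fixed $z>0$, the error in \eqref{e:edge} is at least $cn^{-(s-2)/2-\eta}$. This applies in particular to the corrected test with $k=\lfloor s/2\rfloor-1$.
\item For every $s>2$ there is an example with $h(x)=x$ satisfying these assumptions in which the supremum in \eqref{e:edge} is at least $cn^{-(s-2)/2-\eta}$ for $\cc=1$. If $s<4$, the same holds for $\cc=\cc_0$.
\item For all $a\ge2$ and $b>0$ with $(a+b-1)/2\notin\mathbb Z$, there is an example in which the error in Theorem~\ref{t:trade} is at least $cn^{-(a+b-1)/2}$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) show that neither the smoothness exponent nor the moment exponent in Theorem~\ref{t:edge} can be lowered.

\section{Discussion and conclusions}\label{s:disc}
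Two features of the transport problem drive these results. First, the matrix $V$ that defines the local metric also measures how $h$ spreads out a density, so it supplies the Cram\'er bound. Second, the optimal displacement has the explicit inverse $y\mapsto y-\frac12Dh(y)^\top\zeta$, which is linear in the multiplier $\zeta$. A change of variables then moves derivatives in $\zeta$ from $h$ to the density.

Theorem~\ref{t:trade} concerns fixed critical values. We do not prove a version with estimated critical values, and we do not treat $1<a<2$ beyond what Theorem~\ref{t:edge} gives. The lower bounds concern the WP statistic and the calibrations studied here; they are not minimax bounds over all tests.

\clearpage
\section*{Supplementary Material}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theHsection}{supp.\arabic{section}}

Throughout, $n$ is large and the constants $c,C>0$ may change from line to line. A quantity is \emph{negligible} if it is $O(n^{-k})$ for every $k$.

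\section{Proofs of Theorems~\ref{t:stoch} and~\ref{t:edge}}

\subsection{Proof roadmap}
Step 1 expands the dual objective. Step 2 proves a Cram\'er bound on a cone. Step 3 expands the joint characteristic function of $H_n$, $Z_n$ and a majorant of the remainder. Step 4 encloses the rejection region between two smooth regions. In Step 5, the Fourier transforms of these regions turn out to be negligible at high frequencies outside the cone.

\subsection{Step 1: the dual form and its expansion}
We have $\EE_{\PP^\star}h=0$. Moreover $\EE_{\PP^\star}hh^\top\succ0$: if $\ee\cdot h=0$ a.s., then $\ee^\top Dh=0$ a.e.\ on $\{f>0\}$, so $\ee=0$ by Assumption~\ref{a:nd}. Hence $0$ is interior to the convex hull of $h(\RR^p)$. Put
\[
\varphi(\zeta,x)=\sup_y\{\zeta\cdot h(y)-|y-x|^2\},\quad
\Lambda_n(u)=\sum_i\varphi(\eps u,X_i),\quad M_n(u)=\Lambda_n(u)-H_n\cdot u .
\]
The function $m\mapsto\inf\{\mathbb W_c(\QQ_n,\QQ):\EE_\QQ h=m\}$ is convex and finite near $0$. Its conjugate is $n^{-1}\sum_i\varphi(\cdot,X_i)$. Biconjugation at $0$ gives the duality of \cite{BKM}:
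\begin{equation}\label{e:dual}
nR_n=-\inf_u\Lambda_n(u).
\end{equation}
The function $M_n$ is convex and nonnegative, and $M_n(0)=0$.

\begin{lemma}\label{l:phi}
Let $\rem=\varphi-\sum_{j\le r}\varphi_j$. There is $c_0>0$ such that $|\rem(\zeta,x)|\le C(|\zeta|\Gamma(x))^s$ whenever $|\zeta|\Gamma(x)\le c_0$. For integer $s$, $\rem(\zeta,x)=o(|\zeta|^s)$ locally uniformly in $x$.
\end{lemma}
\begin{proof}
Let $\alpha=|\zeta|\Gamma(x)<1$. Since $|h(x+\Delta)-h(x)|\le\Gamma(x)\max(|\Delta|,|\Delta|^2)$, the supremum defining $\varphi$ may be restricted to $|y-x|\le\alpha$. The same holds when $h(x+\Delta)$ is replaced by $h_x(\Delta)$ on the unit ball. This replacement therefore changes $\varphi$ by at most $\alpha^s$. For integer $s$ the change is $o(|\zeta|^s)$ locally uniformly, by continuity of $D^{r-1}h$.

After the replacement the value is $\zeta\cdot h(x)+M(\mathsf j)$, where $\mathsf j_k=\zeta\cdot D^kh(x)$ and
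\[
M(\mathsf j)=\max_{|\Delta|\le1}\Big\{\sum_{k=1}^{r-1}\mathsf j_k[\Delta^k]/k!-|\Delta|^2\Big\}.
\]
The implicit function theorem shows that $M$ is smooth near $0$. It thus equals its Taylor polynomial of degree $r$ up to $O(\alpha^{r+1})$.

The terms of this polynomial are universal, so we may identify them for $h\in C_c^\infty$. In that case $\varphi$ is smooth for small $\zeta$, and the envelope theorem gives $\zeta\cdot\nabla_\zeta\varphi-\varphi=|\nabla_x\varphi|^2/4$. Comparing degrees in $\zeta$ yields \eqref{e:rec}.
\end{proof}

\subsection{Step 2: a Cram\'er bound on a cone}
\begin{lemma}\label{l:cone}
Let $h\in C^1$ and let Assumption~\ref{a:nd} hold. There are $c>0$ and a closed ball $B$, with $\int_Bv\,d\PP^\star\succ0$, such that
\[
\Big|\int_Be^{i(t\cdot h+g)}\,d\QQ\Big|\le\QQ(B)-c\min(1,|t|^2)
\]
for all $t\in\RR^d$, all real $g$ with $\Lip_B(g)\le c|t|$, and all laws $\QQ$ within distance $c$ of $\PP^\star$ in total variation.
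\end{lemma}
\begin{proof}
For each unit vector $\ee$, some partial derivative of $\ee\cdot h$ is nonzero at a point of the support of $f\,dx$. By compactness of the sphere, there are $c_1,m_0>0$ and finitely many cubes, each of $f$-mass at least $3m_0$, with the following property. For each $\ee$, we have $|\partial_k(\ee\cdot h)|\ge2c_1$ on one of the cubes, for some $k$. Let $B$ contain all the cubes.

Choose the cube and $k$ for $\ee=t/|t|$, and let $c\le c_1$. Along segments of the cube in direction $k$, the phase $\Phi=t\cdot h+g$ is monotone, with absolute slope between $c_1|t|$ and $C|t|$. Fix $\alpha\in\RR$ and $\delta\in(0,1)$. On each segment, the set where $\Phi-\alpha$ is within $\delta\min(1,|t|)$ of $2\pi\mathbb Z$ consists of at most $C(1+|t|)$ intervals. Each has length at most $2\delta\min(1,|t|)/(c_1|t|)$. So this set has volume at most $C\delta$ in the cube.

Fix $\delta$ so small that sets of this volume have $f$-mass at most $m_0$. If $c\le m_0$, the rest of the cube has $\QQ$-mass at least $m_0$. Therefore $\int_B(1-\cos(\Phi-\alpha))\,d\QQ\ge c\min(1,|t|^2)$. Take $\alpha$ to be the argument of the integral in the statement.
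\end{proof}

We also record a crude bound. By Hoeffding's inequality, $n^{-1}\sum_i(v\one_B)(X_i)\succeq cI$ outside an event of negligible probability. Discard the nonnegative terms of $M_n$ with $X_i\notin B$ and apply Lemma~\ref{l:phi} to the others. This gives $M_n(u)\ge c|u|^2$ for $|u|\le c\sqrt n$, hence $M_n(u)\ge c|u|\min(|u|,\sqrt n)$ for all $u$ by convexity. Outside that event, \eqref{e:dual} shows that
\begin{equation}\label{e:crude}
nR_n>z\quad\Longrightarrow\quad|H_n|\ge c\min(\sqrt z,\sqrt n).
\end{equation}

\subsection{Step 3: the characteristic function}
The functions $g_j$ with $j<r$ are $C^1$. Let $\tilde g_r$ equal $g_r$ off $B$, and a mollification of $g_r$ at scale $\eps$ on $B$. Then $\sup|\tilde g_r-g_r|=O_*(\eps^{s-r})$ and $\Lip_B(\tilde g_r)\le C\eps^{s-r-1}$. For $x\notin B$ put
\[
\err(x)=\sup\Big\{\frac{|\rem(\eps u,x)|}{|u|^2+|u|^{r+1}}:\ 0<\eps|u|\Gamma(x)\le c_0\Big\}.
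\]
On $B$, let $\err$ be constant, equal to the supremum of this expression over $B$ plus $\eps^r\sup|\tilde g_r-g_r|$. Lemma~\ref{l:phi} gives $\err\le C\eps^s\Gamma^s$. For integer $s$ it also gives $\eps^{-s}\err\to0$ locally uniformly; treat bounded and large $|u|$ separately. By uniform integrability, $\EE\err(X)=O_*(\eps^s)$.

Define
\[
U=(\eps^2g_2,\dots,\eps^{r-1}g_{r-1},\eps^r\tilde g_r,\err),\qquad
\bar Z_n=(\tilde Z_n,Z_n^*)=\sum_iU(X_i),
\]
where $Z_n^*$ is the last coordinate. Then $|\tilde Z_n-Z_n|\le Z_n^*$, and
\begin{equation}\label{e:approx}
|M_n(u)-q_{Z_n}(u)|\le(|u|^2+|u|^{r+1})Z_n^*\qquad\text{if }\ \eps|u|\max_i\Gamma(X_i)\le c_0 .
\end{equation}

Let $\mc U=\{\eps\max_i\Gamma(X_i)\le1\}$, so that $\PP(\mc U^c)=o(\eps^{s-2})$. Let $\nu_n$ be the law of $(H_n,\bar Z_n)$ restricted to $\mc U$, without renormalization. We write its variables as $(w,\bar y)$, with $\bar y=(y,y_*)$. Its proposed approximation is the distribution
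\[
\langle\mc E_n,g\rangle=\sum_{k=0}^{r-2}\eps^k\,\Pi_k(\partial_\mu,\partial_y)\,\EE g(\mc N(\mu,W),y,0)\big|_{\mu=\mu_n,\ y=y^0}.
\]
Let $\omega(w)=\sum_{j=1}^d\cosh w_j$. Denote by $\mc F$ and $\mc F^E$ the results of integrating $\omega(w)e^{i\tau\cdot w+i\theta\cdot\bar y}$ against $\nu_n$ and $\mc E_n$. Put $N=1+|\tau|+|\theta|$.

\begin{lemma}\label{l:cf}
There is $\eta>0$ such that:
\begin{enumerate}[label=(\alph*)]
\item $|\mc F|\le C$ and $|\mc F^E|\le CN^Ce^{-c|\tau|^2}$ everywhere;
\item $|\mc F-\mc F^E|\le N^Ce^{-c|\tau|^2}O_*(\eps^{s-2})$ if $N\le n^\eta$;
\item $|\mc F|\le Ce^{-c\min(n,|\tau|^2)}$ if $|\theta|\le n^\eta|\tau|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma$ run over the signed coordinate vectors, and put $t=i\tau+\sigma$ and $\vartheta=i\theta$. Then
\[
\mc F=\tfrac12\sum_\sigma I_\sigma^n,\qquad I_\sigma=\EE[e^{\eps t\cdot h+\vartheta\cdot U};\ \eps\Gamma\le1],\qquad
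\mc F^E=\tfrac12\sum_\sigma e^{A_0}\sum_{k\le r-2}\eps^k\Pi_k .
\]
Since $A_0=t\cdot\mu_n+t^\top Wt/2+\vartheta_2\cdot m_2$, we have $|e^{A_0}|\le Ce^{-c|\tau|^2}$.

Replacing $U$ by $(\eps^2g_2,\dots,\eps^rg_r,0)$ changes $I_\sigma$ by $N\,O_*(\eps^s)$. On $\{\eps\Gamma\le1\}$, Taylor's formula in $\eps$ shows that the resulting exponential is $\sum_{k\le r}\eps^kp_k+O((N\eps\Gamma)^{r+1})$. Also $|p_k|\le C(N\Gamma)^k$ everywhere. Uniform integrability and $r\le s<r+1$ give
\[
\EE[(\eps\Gamma)^{r+1};\eps\Gamma\le1]+\EE[(\eps\Gamma)^r;\eps\Gamma>1]=o(\eps^s).
\]
Hence
\[
I_\sigma=1+\eps^2\sum_{k=0}^{r-2}\eps^kA_k+N^{r+1}O_*(\eps^s).
\]
For $N\le n^\eta$ with $\eta$ small, expanding $\exp(n\log I_\sigma-A_0)$ as in \eqref{e:Pi} proves (b). We also get $|I_\sigma(\tau,\theta)|\le I_\sigma(0,0)\le1+C/n$, which proves (a).

For (c), note that $\Lip_B(U)\le C\eps^{1+\min(1,s-2)}$. If $2\eta<\min(1,s-2)$, Lemma~\ref{l:cone} applies to the phase $\eps\tau\cdot h+\theta\cdot U$. The measure $e^{\eps\sigma\cdot h}\one\{\eps\Gamma\le1\}\,d\PP_n$ dominates $e^{-1}\one_B\,d\PP_n$. Therefore $|I_\sigma|\le1+C/n-c\min(1,\eps^2|\tau|^2)$.
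\end{proof}

\subsection{Step 4: the rejection region}
Let $q_\infty=q_{y^\infty}$, a positive definite quadratic form. Fix $K$ with $q_\infty>4$ on $\{|u|=K\}$. For a function $q\ge0$ on the ball $\{|u|\le K\}$ and a unit vector $\ee$, define
\[
\mathsf r(\ee,q)=\inf_{|u|\le K,\ \ee\cdot u<0}\frac{1+q(u)}{-\ee\cdot u}.
\]
For $t\ge0$, we have $t\le\mathsf r(\ee,q)$ if and only if $\sup_{|u|\le K}\{-t\ee\cdot u-q(u)\}\le1$. We use three facts.

First, $|q-q'|\le\delta$ implies $\mathsf r(\ee,q')\le(1+\delta)\mathsf r(\ee,q)$.

Second, $\mathsf r$ is smooth and positive for $q$ near $q_\infty$ in the space of polynomials with terms of degrees $2,\dots,r$. Indeed, at $q=q_\infty$ and $t=\mathsf r(\ee,q_\infty)$, the maximizer is unique and nondegenerate. It is interior because it satisfies $q_\infty(u)=1$. The maximum has positive derivative in $t$, so the implicit function theorem applies.

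Third, let $M$ be convex on $\RR^d$ with $|M-q_\infty|\le1/3$ on the ball, and let $g(u)=w\cdot u+M(u)$. If $g\ge-1$ on the ball, then $g\ge-1$ everywhere. Otherwise $g(tu)<-1$ for some $t>1$ and $|u|=K$. Convexity forces $g(u/2)\ge g(u)$, whence $g(u)-2g(u/2)\le1$. But $g(u)-2g(u/2)\ge q_\infty(u)/2-1>1$.

Now put $\lambda=1+\sqrt z$ and, with $z'=z\cc(y)$,
\[
\rho_z(\ee,y)=\sqrt{z'}\,\mathsf r\big(\ee,\ q_y(\sqrt{z'}\,\cdot\,)/z'\big).
\]
Thus $\mc A_z(y)=\{|w|\le\rho_z(w/|w|,y)\}$ for $y$ near $y^0$. Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$. For a small fixed $\delta_0$, put
\[
\chi_z(\bar y)=\chi\big(\delta_0^{-1}(y_2-y_2^\infty,\ \lambda^ry_3,\dots,\lambda^ry_r,\ \lambda^ry_*)\big),\qquad
\rho^\pm(\ee,\bar y)=\rho_z(\ee,y)(1\pm C_1\lambda^ry_*).
\]
The constant $C_1$ is specified below and does not depend on $\delta_0$. On the support of $\chi_z$ we have $\rho^\pm\asymp\sqrt z$, and the derivatives of order $k$ of $\chi_z$ and $\rho^\pm$ are at most $C_k\lambda^{C_k}$. For large $n$ and all $z$, we have $\chi_z=1$ near $(y^0,0)$.

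Suppose that $\chi_z(\bar Z_n)>0$ and $\eps\lambda\max_i\Gamma(X_i)\le c_2$, with $c_2$ small. Take $z'=z\cc(Z_n)$ and $M(u)=M_n(\sqrt{z'}u)/z'$. By \eqref{e:approx}, on the ball $M$ is within $C\lambda^{r-1}Z_n^*$ of $q_{Z_n}(\sqrt{z'}\,\cdot\,)/z'$. For small $\delta_0$ it is therefore within $1/3$ of $q_\infty$. By \eqref{e:dual} and the third fact,
\[
nR_n>z'\iff|H_n|>\sqrt{z'}\,\mathsf r(H_n/|H_n|,M).
\]
Use the first fact, the bound $|\nabla_y\log\rho_z|\le C\lambda^{r-2}$, and $|\tilde Z_n-Z_n|\le Z_n^*$. For a suitable $C_1$ we obtain
\begin{equation}\label{e:sand}
|H_n|>\rho^+\ \Longrightarrow\ nR_n>z\cc(Z_n)\ \Longrightarrow\ |H_n|>\rho^-,
\end{equation}
where $\rho^\pm$ are evaluated at $(H_n/|H_n|,\bar Z_n)$. All three statements are false if $H_n=0$.

\subsection{Step 5: Fourier inversion}
\begin{lemma}\label{l:inv}
Uniformly for $n^{-2s}\le z\le n$,
\begin{align}
\int\chi_z\one\{|w|>\rho^\pm\}\,d\nu_n&=1-\sum_{k=0}^{r-2}\eps^k\Psi_k(z;\cc)+O_*(\eps^{s-2}),\label{e:inv1}\\
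\int(1-\chi_z)\,\omega\,d\nu_n&=\lambda^CO_*(\eps^{s-2}).\label{e:inv2}
\end{align}
\end{lemma}
\begin{proof}
Let $\rho$ be $\rho^+$ or $\rho^-$, and let $g_\alpha=\chi_z\one\{|w|>\alpha\rho\}$ for $\alpha\in[1/2,2]$. The quantity $\langle\mc E_n,g_\alpha\rangle$ is Lipschitz in $\alpha$, uniformly in $z$ and $n$. At $\alpha=1$ it equals $1-\sum_k\eps^k\Psi_k$, because $\Pi_k(0,0)=0$ for $k\ge1$.

Average $g_\alpha$ against a smooth probability density on $[1-n^{-s},1]$, or on $[1,1+n^{-s}]$, obtained by rescaling a fixed density. This gives a smooth majorant or minorant $g$ of $g_1$. It suffices to prove that $\int g\,d\nu_n-\langle\mc E_n,g\rangle=O_*(\eps^{s-2})$. By Fourier inversion, this difference is bounded by $\int|\mc G|\,|\mc F-\mc F^E|\,d\tau\,d\theta$, where $\mc G$ is the Fourier transform of the Schwartz function $g/\omega$.

The transform of $g_\alpha/\omega$ in $w$ alone is
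\[
\chi_z(\bar y)\int_{|\ee|=1}\int_{\alpha\rho(\ee,\bar y)}^\infty\frac{e^{-it\tau\cdot\ee}\,t^{d-1}}{\omega(t\ee)}\,dt\,d\ee .
\]
Its derivatives of order $k$ in $\bar y$ are at most $C_k(1+|\tau|)^k\lambda^{C_k}e^{-c\lambda}$, and its support in $\bar y$ is bounded. Integration by parts in $\bar y$ gives the first of the bounds
\begin{equation}\label{e:G}
|\mc G|\le C_k\Big(\frac{1+|\tau|}{1+|\theta|}\Big)^k,\qquad |\mc G|\le n^{C_k}N^{-k}\qquad(k\ge0).
\end{equation}
The second holds because $\rho\ge cn^{-s}$ and $\lambda\le2\sqrt n$, so the derivatives of order $k$ of $g/\omega$ have $L^1$ norm at most $n^{C_k}$.

We split the frequencies into three regions.
\begin{itemize}
\item Where $N\le n^\eta$, Lemma~\ref{l:cf}(b) and the first bound in \eqref{e:G} give a contribution $O_*(\eps^{s-2})$.
\item Where $N>n^\eta$ and $|\theta|\le n^{\eta/2}(1+|\tau|)$, we have $|\tau|\ge n^{\eta/2}/3$ and $|\theta|\le n^\eta|\tau|$. Lemma~\ref{l:cf}(a),(c) and the second bound make the contribution negligible.
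\item Where $|\theta|>n^{\eta/2}(1+|\tau|)$, take the geometric mean of the two bounds. Fix the order in the second large enough for integrability, and let the order in the first be arbitrary. By Lemma~\ref{l:cf}(a), the contribution is negligible.
\end{itemize}
This proves \eqref{e:inv1}.

For \eqref{e:inv2}, parts (a) and (b) give $|\mc F-\mc F^E|(0,\theta)\le(1+|\theta|)^CO_*(\eps^{s-2})$ for all $\theta$, after increasing $C$. Also $|\hat\chi_z(\theta)|\le C_k\lambda^{C_k}(1+|\theta|)^{-k}$. Fourier inversion in $\bar y$ shows that the left side of \eqref{e:inv2} is within $\lambda^CO_*(\eps^{s-2})$ of $\langle\mc E_n,(1-\chi_z)\omega\rangle=0$.
\end{proof}

\subsection{Combining the steps}
\begin{proof}[Proof of Theorem~\ref{t:edge}]
By \eqref{e:inv2} with $z=1$, the vector $Z_n$ lies in a small neighborhood of $y^\infty$ except with probability $O_*(\eps^{s-2})$. We may therefore assume that $\cc$ is bounded below by a positive constant.

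Let $n^{-2s}\le z\le n$. By \eqref{e:crude}, rejection implies $|H_n|\ge c\sqrt z$, up to a negligible probability. On the support of $\chi_z$, so does $|H_n|>\rho^\pm$. Moreover $\one\{|H_n|\ge c\sqrt z\}\le Ce^{-c\lambda}\omega(H_n)$. By \eqref{e:sand}, the rejection probability thus lies between the two integrals in \eqref{e:inv1}, up to $o(\eps^{s-2})$ and
\[
Ce^{-c\lambda}\,\EE\Big[\omega(H_n)\Big(1-\chi_z(\bar Z_n)+\sum_i\one\{\eps\lambda\Gamma(X_i)>c_2\}\Big);\ \mc U\Big].
\]
The part containing $1-\chi_z$ is $O_*(\eps^{s-2})$ by \eqref{e:inv2}. By independence and $I_\sigma(0,0)\le1+C/n$, the rest is at most
\[
Ce^{-c\lambda}\,n\,\PP(\eps\lambda\Gamma>c_2)\le Ce^{-c\lambda}\lambda^s\eps^{s-2}\,\EE[\Gamma^s;\ \eps\lambda\Gamma>c_2].
\]
This is $o(\eps^{s-2})$ uniformly in $\lambda\ge1$. So \eqref{e:edge} holds on the stated range of $z$.

The remaining $z$ follow by monotonicity. Indeed, $\sum_k\eps^k\Psi_k$ is $O(z^{d/2})$ for $z\le1$ and $1+O(e^{-cz})$ for $z\ge1$.

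Finally let $\mu_n=0$. The substitution $(t,\vartheta_j)\mapsto(-t,(-1)^j\vartheta_j)$ has the same effect in \eqref{e:A} and \eqref{e:Pi} as $\eps\mapsto-\eps$. It therefore multiplies $\Pi_k$ by $(-1)^k$. The substitution $u\mapsto-u$ shows that $\mc T$ is invariant under $(w,y_j)\mapsto(-w,(-1)^jy_j)$. For even $\cc$ the same is true of $G_z$. This map fixes $(0,y^0)$, so $\Psi_k=(-1)^k\Psi_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stoch}]
The variables $H_n$ and $\hat m_j$ are tight. In probability, $Z_n\to y^\infty$ and $\eps\max_i\Gamma(X_i)\to0$. Also $\EE Z_n^*=O_*(\eps^{s-2})$. By \eqref{e:approx}, with probability as close to one as we wish, $\Lambda_n$ is positive on a large fixed sphere. By convexity its infimum is then taken inside that sphere. Hence $nR_n=\mc T(H_n,Z_n)+O_p(Z_n^*)$. Taylor's formula for $\mc T$ finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{t:bart}}
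Assign \emph{weight} $j-2$ to the coordinates of $y_j$, $m_j$ and $\vartheta_j$, and weight $0$ to $t$. Weights add under multiplication. Take $\mu_n=0$. The coefficients of $A_k$ are linear in $m_{k+2}$. For $k\ge1$, every term of $A_k$ has $\vartheta$-weight less than $k$, except $\vartheta_{k+2}\cdot m_{k+2}$. Each nonlinear term of the logarithm in \eqref{e:Pi} carries an extra positive power of $\eps^2$. Consequently:
\begin{enumerate}[label=(W\arabic*)]
\item Every term of $\Pi_l$ has $m$-weight at most $l$ and congruent to $l$ modulo $2$.
\item Every term of $\Pi_l$ has $\vartheta$-weight at most $l$. The terms of $\vartheta$-weight $l$ add up to the coefficient of $\eps^l$ in $\exp\{\sum_{j\ge3}\eps^{j-2}\vartheta_j\cdot m_j\}$.
\end{enumerate}

Suppose that $\cc_{k-1}$ has been constructed. We assume that it is even, that it is a polynomial in $y_3,\dots,y_{2k}$ with coefficients smooth in $y_2$ on $\{W,V\succ0\}$, and that $\cc_{k-1}(y_2,0)=\cc_0(y_2)$. By (W1), $\Psi_{2k}(1;\cc_{k-1})$ is a polynomial in $m_3,\dots,m_{2k+2}$ with coefficients smooth in $m_2$. Its terms have even weight at most $2k$.

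One coordinate of $m_4$ is the mean of the monomial $1$. It equals $1$ and has weight $2$. Multiply each term by the power of this coordinate that raises its weight to $2k$. This gives an even function $\mathsf B_k(y)$, homogeneous of weight $2k$, with
\[
\mathsf B_k(m)=\Psi_{2k}(1;\cc_{k-1}),\qquad \mathsf B_k(Z_n)=n^{-k}\widehat\Psi_{2k}(\cc_{k-1}).
\]
Put $\cc_k=\cc_{k-1}-\mathsf B_k(y)/\psi(y_2)$. This function has the assumed properties and satisfies \eqref{e:bart}.

Passing from $\cc_{k-1}$ to $\cc_k$ changes $G_1(\mu,y)$ by $\mathsf B_k(y)\,Q(\mu,y)$, where $Q$ is smooth and $Q(0,y^0)=-1$. At $y=y^0$, every derivative of this product of weight less than $2k$ vanishes. By (W2), $\Psi_l$ is unchanged for $l<2k$. Again by (W2), and Taylor's formula, the change in $\Psi_{2k}$ is the coefficient of $\eps^{2k}$ in $\mathsf B_kQ$ evaluated at $\mu=0$ and $y=(m_2,\eps m_3,\eps^2m_4,\dots)$. That coefficient is $-\mathsf B_k(m)$, so $\Psi_{2k}(1;\cc_k)=0$.

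By induction and parity, $\Psi_0(1;\cc_k)=1-\varrho$ and $\Psi_l(1;\cc_k)=0$ for $1\le l\le\min(2k+1,r-2)$. Theorem~\ref{t:edge} gives the size bound. For general $\mu_n$, the polynomials $\Pi_0$ and $\Pi_1$ still have $\vartheta$-weight at most $1$. So $\Psi_0$ and $\Psi_1$ are unchanged by the corrections, which proves the claim about power. \qed

\section{Proof of Theorem~\ref{t:trade}}\label{s:trade}
Decrease $b$ slightly, if needed, so that $\gamma=a+b-2>0$ is not an integer. The target accuracy is $\eps^{\gamma+1}$. Let $L=\log^2n$, and let $\lesssim$ hide constants and powers of $\log n$. We take $\eta>0$ small. In factors $n^{C\eta}$, the constant $C$ does not depend on $\eta$. The facts $W\succ0$, \eqref{e:dual} and Lemma~\ref{l:cone} remain available.

\subsection{Step 1: moments along the transport map}
For small $|\zeta|$ the objective defining $\varphi(\zeta,x)$ is strongly concave. Its maximizer is
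\[
Y_\zeta(x)=S_\zeta^{-1}(x),\qquad S_\zeta(y)=y-\tfrac12Dh(y)^\top\zeta,
\]
and $S_\zeta$ is bi-Lipschitz. We have $\nabla_\zeta\varphi=h(Y_\zeta)$. For almost every $(\zeta,x)$,
\[
\partial_\zeta Y_\zeta=\tfrac12\big((DS_\zeta)^{-1}Dh^\top\big)(Y_\zeta),\qquad
\nabla^2_\zeta\varphi=J_\zeta(Y_\zeta),\qquad J_\zeta=\tfrac12Dh\,(DS_\zeta)^{-1}Dh^\top .
\]
The density of $Y_\zeta=Y_\zeta(X)$ is $(f\circ S_\zeta)\det DS_\zeta$. It tends to $f$ in $L^1$ as $\zeta\to0$, as one sees by approximating $f$ with continuous functions of compact support. Thus Lemma~\ref{l:cone} applies to the law of $Y_\zeta$.

Let $\|w\|_\kappa=\sup_x(1+|x|)^{-N}\|w\|_{\mc C^\kappa(B(x,1))}$. Here $N$ may increase from line to line, but does not depend on $n$. For $\kappa\le a-1$, composition with $Y_\zeta$ is uniformly bounded in this norm. Condition \eqref{e:besov} gives
\begin{equation}\label{e:LP}
\Big|\int w\,D^jf_l\Big|\le C2^{l(j-b-\kappa)}\|w\|_\kappa,\qquad
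\Big|\int wf_l\Big|\le C2^{-l(1+b+\kappa)}\|\nabla w\|_\kappa,
\end{equation}
the second for $l\ge1$. To see this for $l\ge1$, write $D^jf_l=2^{lj}\mathsf K_l*f_l$ and $f_l=2^{-l}\operatorname{div}(\mathsf K'_l*f_l)$. The kernels are $L^1$-normalized dilates, at scale $2^{-l}$, of Schwartz functions whose moments all vanish. Moving the convolution onto $w$ or $\nabla w$ gains $2^{-l\kappa}$. The case $l=0$ is immediate.

The key identity is
\begin{equation}\label{e:cov}
\int w_\zeta(Y_\zeta(x))f_l(x)\,dx=\int w_\zeta(y)\det DS_\zeta(y)\,f_l(S_\zeta y)\,dy .
\end{equation}
Since $S_\zeta$ is affine in $\zeta$, differentiating the right side in $\zeta$ never differentiates $w_\zeta$ or $h$ in $y$. Call $w_\zeta$ \emph{admissible} if it is a polynomial in $\zeta$ and the entries of $h$, $Dh$, $D^2h$ and $(DS_\zeta)^{-1}$. Differentiate \eqref{e:cov} $k$ times, change variables back, and apply \eqref{e:LP} with $\kappa=a-2$. The result is $O(2^{l(k-\gamma)})$ for every $k\ge0$. Summing over $l$ shows that $\EE w_\zeta(Y_\zeta)$ is of class $\mc C^\gamma$ near $\zeta=0$.

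If $w^0$ is a polynomial in the entries of $h$ and $Dh$, then $\partial_\zeta[w^0(Y_\zeta)]$ is an admissible function of $Y_\zeta$. So $\EE w^0(Y_\zeta)$ is $\mc C^{\gamma+1}$. A polynomial $w$ in the entries of $h$, $Dh$ and $J_\zeta$ has the form
\begin{equation}\label{e:split}
w=w^0+\zeta\cdot w^1_\zeta,\qquad w^1_\zeta\text{ admissible}.
\end{equation}
Hence $\EE w(Y_\zeta)$ is a polynomial in $\zeta$ plus $O(|\zeta|^{\gamma+1})$. Since $\partial_\zeta\EE h(Y_\zeta)=\EE J_\zeta(Y_\zeta)$, the mean $\EE h(Y_\zeta)$ is a polynomial starting with $V\zeta/2$, plus $O(|\zeta|^{\gamma+2})$.

\subsection{Step 2: an integral formula for the law}
Let $\mc V_n(u)=n^{-1}\sum_iv(Y_{\eps u}(X_i))$. Since $Y_\zeta-x=\frac12Dh(Y_\zeta)^\top\zeta$,
\[
u\cdot\nabla\Lambda_n(u)-\Lambda_n(u)=\sum_i|Y_{\eps u}(X_i)-X_i|^2=\tfrac14u^\top\mc V_n(u)u .
\]
Let $\Omega_n$ be the event that $|H_n|\le cL$, with $c$ small, and that $\mc V_n(u)$ and $2\nabla^2\Lambda_n(u)$ lie between $V/2$ and $2V$ for a.e.\ $|u|\le3L$. Its complement has negligible probability. Indeed, both matrices are within $C\eps Ln^{-1}\sum_i(1+|X_i|^2)$ of $\mc V_n$, and all moments are finite. For $H_n$, truncate $h$ at $\sqrt n$ and use Bernstein's inequality.

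Put $A=\gamma+1$ and $\delta=n^{-3A}$. Let $\mathsf k_\delta$ be a fixed smooth even probability density on the unit ball, rescaled to the ball of radius $\delta$. Let $\beta$ be an even smooth cutoff with values in $[0,1]$ and derivatives bounded uniformly in $n$. We choose it supported in $\{c\le|u|\le2L\}$ and equal to $1$ on $\{u^\top Vu\ge z_0,\ |u|\le L\}$. Define a measure $\varpi_n$ on $\RR$ by
\[
\int g\,d\varpi_n=\EE\int\beta(u)\,g\big(\tfrac14u^\top\mc V_n(u)u\big)\,\mc J_n(u)\,du,\qquad
\mc J_n=\mathsf k_\delta(\nabla\Lambda_n)\det\nabla^2\Lambda_n .
\]
Since $\EE\mc J_n(u)^2\le n^C$, the event $\Omega_n^c$ contributes a negligible amount for bounded $g$.

On $\Omega_n$, the Lipschitz map $\nabla\Lambda_n$ is injective on $\{|u|\le3L\}$. Each $|m|\le\delta$ has a preimage $u$ with $|u|\le L$. At this point $\frac14u^\top\mc V_n(u)u$ is the convex conjugate $\Lambda_n^*(m)$, which is within $L\delta$ of $\Lambda_n^*(0)=nR_n$. Moreover $\beta(u)=1$ if $\Lambda_n^*(m)\ge z_0/2$. The change of variables $m=\nabla\Lambda_n(u)$ shows that $\varpi_n$ has bounded mass. It also gives
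\[
\EE g(nR_n)=\int g\,d\varpi_n+O(n^{-A})
\]
whenever $|g|\le1$, $\Lip(g)\le Cn^A$ and $g=0$ below $z_0/2$.

In Steps 3 and 4 we construct measures $\varpi^{(k)}$, with smooth densities bounded uniformly in $n$, such that
\begin{equation}\label{e:goal}
\sup_{|t|\le n^{2A}}\Big|\hat\varpi_n(t)-\sum_{k<\gamma+1}\eps^k\hat\varpi^{(k)}(t)\Big|\lesssim n^{C\eta}\eps^{\gamma+1}.
\end{equation}
This suffices to expand $\PP(nR_n>z)$. Indeed, $nR_n\le CL^2$ on $\Omega_n$. We can squeeze $\one_{(z,n]}$ between smooth functions $g$ with transitions of width $n^{-A}$. These satisfy $|\hat g(t)|\le C\min(n,|t|^{-1},n^At^{-2})$, so Fourier inversion loses only a factor $\log n$ and a term $O(n^{-A})$.

For a symmetric matrix $\theta$, put $\Xi(u,\theta)=\EE[e^{i\langle\theta,\mc V_n(u)\rangle}\mc J_n(u)]$. Then
\[
\hat\varpi_n(t)=\int\beta(u)\,\Xi(u,tuu^\top/4)\,du,\qquad
\Xi(u,\theta)=(2\pi)^{-d}\int\hat{\mathsf k}_\delta(\tau)F(u,\tau,\theta)\,d\tau,
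\]
where $F=\EE[e^{i\tau\cdot\nabla\Lambda_n+i\langle\theta,\mc V_n(u)\rangle}\det\nabla^2\Lambda_n]$. Write
\[
\Phi=\eps\tau\cdot h+\eps^2\langle\theta,v\rangle,\qquad I[w]=\EE\big[(we^{i\Phi})(Y_{\eps u})\big].
\]
Expand the determinant and group equal sample indices. By independence, $F$ is a fixed finite sum of terms
\begin{equation}\label{e:F}
\pm\,n^{-d}\,n(n-1)\cdots(n-j+1)\,I[1]^{\,n-j}\,I[w_1]\cdots I[w_j],\qquad j\le d,
\end{equation}
where each $w_i$ is a product of entries of $J_{\eps u}$.

If $|\tau|>L(1+\eps|\theta|)$, Lemma~\ref{l:cone} gives $|I[1]|\le1-cL^2/n$. Since $\int|\hat{\mathsf k}_\delta|\le n^C$, we may restrict the $\tau$-integral, with negligible error, to
\begin{equation}\label{e:tau}
|\tau|\le L(1+\eps|\theta|).
\end{equation}

\subsection{Step 3: low frequencies}
Let $|t|\le n^\eta$ and $\theta=tuu^\top/4$, so that $|\tau|\le2L$. Expand $e^{i\Phi}$ in powers of $\Phi$ and use the moment expansions of Step~1. The term $\eps\tau\cdot h$ has a factor $\eps$, and its mean is known up to $\eps^{\gamma+2}$. All other nonconstant terms have a factor $\eps^2$, and their means are known up to $\eps^{\gamma+1}$. Thus
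\[
n(I[1]-1)=\tfrac i2\tau^\top Vu-\tfrac12\tau^\top W\tau+i\langle\theta,V\rangle+\sum_{1\le k<\gamma+1}\eps^k\mathsf Q_k(u,\tau,\theta)+O(n^{C\eta}\eps^{\gamma+1})
\]
with polynomials $\mathsf Q_k$. Each $I[w_i]$ has a polynomial expansion with the same error. These expansions come from polynomials in $(\eps u,\eps\tau,\eps^2\theta)$. So the coefficient of $\eps^k$ has parity $(-1)^k$ in $(u,\tau)$.

Substitute in \eqref{e:F}, replace $\hat{\mathsf k}_\delta(\tau)=1+O(\delta L)$ by $1$, and integrate the Gaussian in $\tau$. This proves \eqref{e:goal} for $|t|\le n^\eta$, with
\[
\hat\varpi^{(k)}(t)=\int\beta(u)\,e^{itu^\top Vu/4}\,\phi_W(Vu/2)\,Q_k(u,t)\,du .
\]
Here $\phi_W$ is the $\mc N(0,W)$ density, $Q_0=\det(V/2)$, and $Q_k$ is a polynomial of parity $(-1)^k$ in $u$. Hence $\varpi^{(k)}=0$ for odd $k$.

Because $\beta$ vanishes near $0$, integration by parts shows that $\hat\varpi^{(k)}$ decays faster than every power of $t$, uniformly in $n$. Each $\varpi^{(k)}$ is a sum of derivatives of images of smooth densities under $u\mapsto u^\top Vu/4$. On $[z_0,\infty)$, replacing $\beta$ by $1$ changes it by a negligible amount. After this replacement, $\varpi^{(0)}$ is the law of $H^\top V^{-1}H$, and we set $\Upsilon_k(z)=-\operatorname{Re}\varpi^{(2k)}((z,\infty))$.

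\subsection{Step 4: high frequencies}
It remains to show that $|\hat\varpi_n(t)|\lesssim n^{C\eta}\eps^{\gamma+1}$ for $n^\eta\le|t|\le n^{2A}$. We first show that, to this accuracy, $\Xi(\cdot,\theta)$ varies slowly on the scale $1/|t|$.

Fix $\theta$ with $|\theta|\le L^2|t|$. Let $|u|\le3L$ and let $\tau$ satisfy \eqref{e:tau}. Put $\sigma=\eps n^\eta/|t|\le\eps$. Define $\tilde I[w]$ by replacing $f$ with $\sum_{2^l\le1/\sigma}f_l$ in $I[w]$. Define $\tilde F$ and $\tilde\Xi$ from \eqref{e:F} accordingly, integrating over \eqref{e:tau}.

\emph{Approximation.} We have $|\tau|,|\theta|\lesssim|t|$, so $\|e^{i\Phi}\|_\kappa\lesssim|t|^\kappa$ for $\kappa\le a-1$. Apply \eqref{e:LP} to the two parts of \eqref{e:split}, with $\kappa=a-1$ and $\kappa=a-2$:
\[
|I[w_i]-\tilde I[w_i]|\lesssim\sigma^{\gamma+1}|t|^{a-1}+\eps\sigma^\gamma|t|^{a-2}\lesssim n^{C\eta}\eps^{\gamma+1}.
\]
For $I[1]$ we need two more powers of $\eps$. With $\zeta=\eps u$,
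\[
\nabla_x\big[e^{i\Phi}(Y_\zeta)\big]=i\big[e^{i\Phi}(\eps Dh^\top\tau+\mathsf w)\big](Y_\zeta),\qquad\|\mathsf w\|_{a-2}\lesssim\eps^2|t|,
\]
because $(DS_\zeta)^{-1}-I=O(|\zeta|)$ in $\mc C^{a-2}$. The proof of the second bound in \eqref{e:LP} applies separately to the two summands of this gradient. It gives
\[
|I[1]-\tilde I[1]|\lesssim\eps|t|^a\sigma^{\gamma+2}+\eps^2|t|^{a-1}\sigma^{\gamma+1}\lesssim n^{C\eta}\eps^{\gamma+3}.
\]
In both estimates the net power of $|t|$ is $-b$. For small $\eta$ the last bound is below $1/n$, so
\[
|F-\tilde F|\lesssim n^{C\eta}\eps^{\gamma+1}\big(|I[1]|+1/n\big)^{n-d-1}.
\]
The last factor is bounded, and it is negligible unless $1-|I[1]|\le L/n$. The set of such $\tau$ has diameter $O(\sqrt L)$. To see this, use $1-|\EE e^{i\Theta}|=\frac12\min_\alpha\EE|e^{i\Theta}-e^{i\alpha}|^2$ and the triangle inequality in $L^2$. For two points $\tau,\tau'$ of the set they give $1-|\EE e^{i\eps(\tau-\tau')\cdot h(Y_\zeta)}|\le4L/n$, and Lemma~\ref{l:cone} applies. Integrating in $\tau$, we obtain
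\begin{equation}\label{e:rough}
|\Xi-\tilde\Xi|\lesssim n^{C\eta}\eps^{\gamma+1}.
\end{equation}

\emph{Smoothness.} By \eqref{e:cov} and \eqref{e:LP} with $\kappa=0$, we have $|\partial_u^k\tilde I[w_i]|\le C_k(\eps/\sigma)^k$. For $\tilde I[1]$, take the first derivative by the chain rule, which produces a factor $\nabla\Phi$. Take the others through \eqref{e:cov}. For $k\ge1$ this gives
\[
n\,|\partial_u^k\tilde I[1]|\le C_k(|\tau|+\eps|\theta|)(\eps/\sigma)^{k-1}\lesssim(\eps/\sigma)^k,
\]
since $|\tau|+\eps|\theta|\lesssim1+\eps|t|\lesssim\eps/\sigma$. As $|\tilde I[1]|\le1+1/n$, we conclude that $|\partial_u^k\tilde\Xi|\lesssim n^C(|t|n^{-\eta})^k$, with $C$ independent of $k$.

Let $\mathsf K\in C_c^\infty(\RR^d)$ have integral $1$ and vanishing moments of orders $1,\dots,k-1$. Let $\mathsf K_\varsigma$ be its normalized dilate at scale $\varsigma=n^{\eta/2}/|t|$. Convolution with $\mathsf K_\varsigma$ changes $\tilde\Xi$ by $\lesssim n^{C-k\eta/2}$. Taking $k$ large and using \eqref{e:rough}, we get for $|u|\le2L$
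\[
\Big|\Xi(u,\theta)-\int\mathsf K_\varsigma(u-u')\,\Xi(u',\theta)\,du'\Big|\lesssim n^{C\eta}\eps^{\gamma+1}.
\]

\emph{Oscillation.} Now set $\theta=tuu^\top/4$. Up to the permitted error,
\[
\hat\varpi_n(t)=\int_{|u'|\le3L}\EE\Big[\mc J_n(u')\int\beta(u)\,\mathsf K_\varsigma(u-u')\,e^{itu^\top\mc V_n(u')u/4}\,du\Big]du'.
\]
Substitute $u=u'+\varsigma x$ in the inner integral. The amplitude then has bounded support and bounded derivatives in $x$. On $\Omega_n$, the phase is quadratic with Hessian $O(\varsigma^2|t|)=O(1)$. Its gradient has norm at least $c\varsigma|t|=cn^{\eta/2}$, because $|u|\ge c$ on the support of $\beta$. Repeated integration by parts makes the inner integral negligible. The contribution of $\Omega_n^c$ is also negligible. This proves \eqref{e:goal}. Since $\eta$ is arbitrarily small, the theorem follows. \qed

\section{Proof of Theorem~\ref{t:sharp}}
\subsection{Smoothness: parts (i) and (iii)}
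Let $a>1$ and $b>0$. Let $X$ have density proportional to $(1-x^2)^{b-1}$ on $(-1,1)$, and take
\[
h(x)=x+\sgn(x)\,(|x|-1)_+^a\,\beta_0(x),
\]
where $0\le\beta_0\in C_c^\infty$ equals $1$ on $[-2,2]$. On $(-1,1)$ this is the identity. So $H_n$, $Z_n$ and all $\Psi_k$ are the same as for the identity function, whose WP statistic is $H_n^2$.

Testing $y=x+\zeta/2$ in the definition of $\varphi$ gives
\[
-\Lambda_n(u)\le H_n^2-(H_n+u/2)^2-\eps u\sum_i(h(y_i)-y_i),\qquad y_i=X_i+\eps u/2 .
\]
Each term $\eps u(h(y_i)-y_i)$ is nonnegative, so $nR_n\le H_n^2$ always.

Suppose that $u_0\le|H_n|\le1/u_0$ for a fixed $u_0>0$, and fix $0<c_3\le u_0/4$. Let $N_n$ count the observations within $c_3\eps$ of the endpoint $-\sgn H_n$. The square $(H_n+u/2)^2$ is at least $u_0^2/4$, unless $uH_n<0$ and $u_0\le|u|\le2/\eps$. In that case each counted observation has $1+\eps u_0/4\le|y_i|\le2$, and contributes at least $c\eps^{a+1}$. Hence
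\begin{equation}\label{e:gap}
nR_n\le H_n^2-c\min(1,\eps^{a+1}N_n).
\end{equation}

We claim that
\begin{equation}\label{e:low}
\PP(nR_n\le z\cc(Z_n))-\PP(H_n^2\le z\cc(Z_n))\ge c\,\eps^{a+b-1}
\end{equation}
if $b<2$, and for every $b$ if $\cc=1$.

If $b<2$, both endpoint counts exceed $c\eps^{b-2}$ except with negligible probability. By \eqref{e:gap}, up to a negligible term the left side of \eqref{e:low} is at least
\[
\PP\big(z<H_n^2/\cc(Z_n)\le z+c\eps^{a+b-1}\big).
\]
Theorem~\ref{t:edge} holds for the identity with every $s$. Its coefficients are smooth in $z$, and $\partial_z\Psi_0>0$. This proves \eqref{e:low}.

If $b\ge2$ and $\cc=1$, let $\mathsf p=\PP(X\ge1-c_3\eps)\asymp(c_3\eps)^b$ and $\mc I=\{w<0:z<w^2\le z+c\eps^{a+1}\}$. The density of $X$ is bounded, so the local limit theorem applies to $H_n$ conditionally on one or two observations. Bonferroni's inequality gives
\[
\PP(H_n\in\mc I,\ N_n\ge1)\ge|\mc I|\,\big(c'n\mathsf p-C'(n\mathsf p)^2\big),
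\]
with $c',C'$ independent of $c_3$. For small $c_3$ this is at least $c\eps^{a+b-1}$. Now \eqref{e:gap} proves \eqref{e:low}.

For (i), choose $a>s-1$ and $b\in(0,2)$ with $a+b-1<\min(r-1,\,s-2+2\eta)$. Assumptions~\ref{a:h}--\ref{a:nd} hold. For the identity, the sum in \eqref{e:edge} has error $O(\eps^{r-1})$. So \eqref{e:low} gives the result.

For (iii), the example satisfies the hypotheses of Theorem~\ref{t:trade}. The functions $\Upsilon_k$ are determined by the Taylor coefficients of order less than $a+b-1$ of the means $\EE w(Y_\zeta)$, with $w$ as in \eqref{e:split}. These coefficients are the same as for the identity. Indeed, the two integrands differ only if $X$ is within $C|\zeta|$ of $\pm1$, which has probability $O(|\zeta|^b)$, and then by $O(|\zeta|^{a-1})$. The identity satisfies Theorem~\ref{t:trade} with arbitrarily large $a$. As $(a+b-1)/2\notin\mathbb Z$, the common truncated expansion approximates $\PP(H_n^2\le z)$ with error $o(\eps^{a+b-1})$. Again \eqref{e:low} gives the result.

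\subsection{Moments: part (ii)}
Let $h(x)=x$, and let $X$ have density proportional to $(1+|x|)^{-s'-1}$, where $s<s'<s+2\eta$. Then $\Gamma\le C(1+|x|)$, so the assumptions hold. L\'evy's inequality for symmetric summands gives
\[
\PP(nR_n>\log^2n)\ge\tfrac12\PP\big(\max_i|X_i|>\sqrt n\log n\big)\ge c\,n^{1-s'/2}(\log n)^{-s'}.
\]
At $z=\log^2n$ the sum in \eqref{e:edge} differs from $1$ by a negligible amount. This proves the claim for $\cc=1$.

Finally let $s<4$ and $\cc=\cc_0$. The supremum in \eqref{e:edge} is then the Kolmogorov distance $D_n$ between the law of $\mathsf S^2=(\sum_iX_i)^2/\sum_iX_i^2$ and $\chi^2_1$. Conditionally on the $|X_i|$, the variable $\mathsf S$ is a normalized sum of independent signs. Hence $\PP(\mathsf S^2>z)\le2e^{-z/2}$, and
\[
3-\EE\mathsf S^4=2\,\EE\frac{\sum_iX_i^4}{(\sum_iX_i^2)^2}\ge c\,n\,\PP(|X_1|>\sqrt n)\,\PP\Big(\sum_{i\ge2}X_i^2\le Cn\Big)\ge c\,n^{1-s'/2}.
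\]
Integrating the tails gives $|3-\EE\mathsf S^4|\le CD_n\log^2n+O(n^{-s'})$. Therefore $D_n\ge c\,n^{1-s'/2}/\log^2n$. \qed

\begin{thebibliography}{99}
\bibitem{AFR} A. Almudevar, C. Field and J. Robinson. The density of multivariate M-estimates. \emph{Ann. Statist.} 28 (2000), 275--297.
\bibitem{BR} Z. D. Bai and C. R. Rao. Edgeworth expansion of a function of sample means. \emph{Ann. Statist.} 19 (1991), 1295--1315.
\bibitem{BH} O. E. Barndorff-Nielsen and P. Hall. On the level-error after Bartlett adjustment of the likelihood ratio statistic. \emph{Biometrika} 75 (1988), 374--378.
\bibitem{BG} R. N. Bhattacharya and J. K. Ghosh. On the validity of the formal Edgeworth expansion. \emph{Ann. Statist.} 6 (1978), 434--451.
\bibitem{BKM} J. Blanchet, Y. Kang and K. Murthy. Robust Wasserstein profile inference and applications to machine learning. \emph{J. Appl. Probab.} 56 (2019), 830--857.
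\bibitem{Chi} D. M. Chibisov. Asymptotic expansion for the distribution of a statistic admitting a stochastic expansion, I and II. \emph{Teor. Veroyatnost. i Primenen.} 25 (1980), 745--756, and 26 (1981), 3--14.
\bibitem{DHR} T. DiCiccio, P. Hall and J. Romano. Empirical likelihood is Bartlett-correctable. \emph{Ann. Statist.} 19 (1991), 1053--1061.
\bibitem{GH} F. G\"otze and C. Hipp. Asymptotic expansions in the central limit theorem under moment conditions. \emph{Z. Wahrsch. Verw. Gebiete} 42 (1978), 67--87.
\bibitem{H83} P. Hall. Inverting an Edgeworth expansion. \emph{Ann. Statist.} 11 (1983), 569--576.
\bibitem{H87} P. Hall. Edgeworth expansion for Student's $t$ statistic under minimal moment conditions. \emph{Ann. Probab.} 15 (1987), 920--931.
\bibitem{HL} S. He and H. Lam. Higher-order expansion and Bartlett correctability of distributionally robust optimization. arXiv:2108.05908.
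\bibitem{Hor} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, 1983.
\bibitem{LBGN} S. Lin, J. Blanchet, P. Glynn and V. A. Nguyen. Wasserstein projection tests: higher-order asymptotics and connections to empirical likelihood. arXiv:2408.11753.
\bibitem{Sau} N. Sauldubois. Higher-order sensitivity analysis of Wasserstein and adapted Wasserstein distributionally robust optimization problems. arXiv:2609.25345.
\bibitem{Sko} I. M. Skovgaard. On the density of minimum contrast estimators. \emph{Ann. Statist.} 18 (1990), 779--789.
\bibitem{WHB} Y. Wei, J. Hu and Z. Bai. A general partial Cram\'er's condition for Edgeworth expansion of a function of sample means with applications. arXiv:2511.01603.
\bibitem{Wit} C. S. Withers. Expansions for the distribution and quantiles of a regular functional of the empirical distribution with applications to nonparametric confidence intervals. \emph{Ann. Statist.} 11 (1983), 577--587.
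\end{thebibliography}
\end{document}
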